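\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\begin{document}
\title{Excluding a critical end-point in mean-field hadrodynamics
with the baryon kurtosis at zero density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theories of nuclear matter, enlarged by baryon resonances, have
been used to place the critical end-point of QCD beyond $\mu_B=596$ MeV at
$T\simeq125$ MeV. That estimate refers to one fitted model and does not test
its stability. We derive a stronger bound for a whole class of
$\sigma$-$\omega$ theories with Fermi statistics, an arbitrary scalar potential
and any number of baryons. The lattice result $\chi_4^B/\chi_2^B\le3/4$ at the
crossover is shown to set a lower limit on the curvature of the potential. For
a standard nuclear parameter set this rules out every extension that scales
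scalar and vector couplings by a common factor, whereas coupling the $\omega$
to baryon number reproduces the kurtosis and preserves cold symmetric matter.
With this coupling, of any strength, and scalar couplings in a stated window,
we prove that a critical point at the crossover value of the scalar field
requires $\mu_B>775$ MeV at $T=125$ MeV and $\mu_B>730$ MeV at every lower
temperature, for $\mu_Q=\mu_S=0$.
\end{abstract}

\maketitle

\textbf{Introduction}
At zero baryon density hadronic matter turns into a quark-gluon plasma through
a crossover at $T_c=156.5\pm1.5$ MeV~\cite{Tc}. It is not known whether this
crossover ends in a critical end-point (CEP) at finite $\mu_B$. Lattice
calculations exclude a CEP below $\mu_B=450$ MeV at the $2\sigma$
level~\cite{WB450}. Functional methods and contours of constant entropy suggest
one at $(T,\mu_B)\simeq(107,635)$ MeV~\cite{FRG} and $(114,602)$
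MeV~\cite{Shah}. The latest simulations find no clear signal at $T=108$
MeV~\cite{Clarke}, and hints of one near $96$ MeV at a single lattice
spacing~\cite{WBhint}.

Hadronic models can enter this region because they are also constrained by cold
nuclear matter. Relativistic mean-field theory~\cite{SW} was merged with the
hadron resonance gas in Ref.~\cite{SC}, and its susceptibilities were recently
studied in Ref.~\cite{Kumar}. Van der Waals gases with density dependent
interactions now describe neutron stars and lattice data together~\cite{VKM}.
Abhishek and Sharma~\cite{AS} added the quark-model baryons to a nuclear model,
scaling all the meson couplings of each new state by a common factor, and
matched three lattice susceptibility ratios at $T=135$ MeV and $\mu_B\simeq400$
MeV. From a line of constant energy density they inferred $\mu_B>596$ MeV for a
CEP at $T\simeq0.8\,T_c$. They left open how to obtain the repulsion that
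lattice data require at $\mu_B=0$.

Vector repulsion is known to weaken or remove the CEP in quark
models~\cite{Kitazawa}. Closest to the present work, Rau \emph{et al.}\ found
numerically that the CEP of a chiral hadronic model disappears once the vector
couplings are large enough to describe lattice susceptibilities~\cite{Rau}; see
also Ref.~\cite{SS}. These findings concern particular potentials and
parameters. We are not aware of a bound that is independent of them.

In this Letter we derive such a bound. We first define the class of theories
and show what the kurtosis at $\mu_B=0$ implies for their interactions. We then
give a member of the class that describes both this kurtosis and nuclear
matter, and finally bound the location of the CEP. The proofs are in three
Appendices.

\textbf{Mean-field hadrodynamics with an arbitrary spectrum :}
Let $\sigma$ be the downward shift of the nucleon mass and $\omega$ its vector
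potential. A baryon $i$ of degeneracy $d_i$ has mass $m_i=m_i^0-x_i\sigma$ and
effective chemical potential $\nu_i=\mu_B-y_i\omega$. Here $x_i,y_i\ge0$, and
$x_N=y_N=1$. We assume isospin symmetry and set $\mu_Q=\mu_S=0$, so that
isovector fields vanish. The pressure is the value of
\begin{equation}
\Phi=T\sum_{i,\pm}\int_i\ln\big[1+e^{-(E\mp\nu_i)/T}\big]
+\frac{\omega^2}{2G}-V(T,\sigma)
\label{Phi}
\end{equation}
at a minimum in $\omega$ and a maximum in $\sigma$, where
$\int_i=d_i\int d^3k/(2\pi)^3$, $E=\sqrt{k^2+m_i^2}$ and $G>0$. The function
$V$ is the scalar potential $U(\sigma)$ minus the pressure of the mesons. Apart
from smoothness $U$ is arbitrary, so it may be a chiral potential and may
include vacuum loops. Primes will denote $\partial/\partial\sigma$.

We fix a reference temperature $T_0$, equal to $T_c$ in all numerical
statements, and make two assumptions.

(A) At fixed $\sigma$, $V''$ does not increase with $T$ for $T\le T_0$. This
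holds for the free mesons of Ref.~\cite{AS}, and for mesons whose squared
masses are linear in $\sigma$.

(B) The state at $T=T_0$, $\mu_B=0$ is stable, and has
\begin{equation}
R\equiv\chi_4^B/\chi_2^B\le 3/4,\qquad m_i\ge5T_0\ \ \text{for all }i .
\label{B}
\end{equation}
We call its scalar field $\sigma_0$. Lattice QCD gives $R\simeq0.7$ at
$T_c$~\cite{WB18,Hot20}. The mass condition lets the nucleon lose one sixth of
its mass, while the lattice finds little change below $T_c$~\cite{Aarts}.

\textbf{What does the kurtosis at $\mu_B=0$ imply for the interactions?}
At $\mu_B=0$ let $f$ be the Fermi function, $h=f(1-f)$, and let
$\langle\cdot\rangle_i$ be the momentum average with weight $h$. We define
\begin{equation}
\begin{split}
a_i&=\frac2T\int_i h,\qquad b_i=a_i\langle1-6h\rangle_i,\\
u_i&=x_i\Big\langle\frac{m_i}{E}(1-2f)\Big\rangle_i .
\end{split}
\end{equation}
Thus $u_i=Ta_i'/a_i$ is the thermal scalar charge of the baryon. We write
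$\Pi_i$ for the second $\sigma$-derivative of its pressure. Although $\omega$
vanishes at $\mu_B=0$, it responds linearly, $\omega\simeq w\mu_B$. With
$q_i=1-y_iw$ one has $w=G\sum_ia_iy_iq_i$, and (Appendix II)
\begin{align}
T^2\chi_2^B&=\sum_ia_iq_i,\label{chi2}\\
T^2\chi_4^B&=\sum_ib_iq_i^4+\frac3D\Big(\sum_ia_iu_iq_i^2\Big)^2,\label{chi4}
\end{align}
where $D=V''-\sum_i\Pi_i>0$. Equation~(\ref{chi2}) is the familiar vector
screening~\cite{Kunihiro}. It shows that repulsion acts at $\mu_B=0$ already
at the mean-field level. The second term of Eq.~(\ref{chi4}) is scalar
exchange. It raises the kurtosis and can hide the repulsion.

A small kurtosis therefore needs a stiff potential, and Appendix II makes this
quantitative. \emph{If \textup{(B)} holds and $u_i\ge u\,y_i$ for all $i$ with
some $u>0$, then}
\begin{equation}
G\,V''(T_0,\sigma_0)\ge1.39\,u^2 .
\label{stiff}
\end{equation}
No knowledge of the spectrum or of the individual $y_i$ is needed.

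Consider first couplings scaled by a common factor, $x_i=y_i$, where the factor
may differ from one baryon to the next. Appendix I shows that we can take
$u=3/4$, so Eq.~(\ref{stiff}) demands $GV''\ge0.78$. We compare this with the
parameter set of Liu \emph{et al.}~\cite{Liu}, one of the three nuclear models
singled out in Ref.~\cite{AS}. In units of fm it has
\begin{equation}
G=5.42,\quad U'=\frac{\sigma}{10.33}+0.033\,\sigma^2-0.0048\,\sigma^3 .
\label{Liu}
\end{equation}
Condition (B) allows $\sigma_0\le157$ MeV, and in this range $GU''\le0.76$.
Hence \emph{with free mesons no set of added baryons with $x_i=y_i$ brings this
model into agreement with Eq.~(\ref{B})}. This tests the scaling prescription
of Ref.~\cite{AS} in the $\sigma$-$\omega$ sector. It does not cover the
hidden-strangeness fields and vector self-couplings of the Lagrangian used
there.

\textbf{Can one model describe both nuclear matter and the kurtosis?}
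The obstruction disappears if the added baryons feel the full repulsion but
only part of the attraction. From now on the $\omega$ couples to the conserved
baryon current, so $y_i=1$, and we set
\begin{equation}
a=\sum_ia_i,\qquad u=\frac1a\sum_ia_iu_i,\qquad g=Ga .
\label{udef}
\end{equation}
All the $q_i$ are then equal to $q=1/(1+g)=1-GT^2\chi_2^B$.

As an illustration we evaluate Eqs.~(\ref{chi2}) and (\ref{chi4}) for the set
(\ref{Liu}) with free mesons. For this example only, we use Boltzmann
statistics and $\sum_i\Pi_i\simeq au^2$, both accurate to a few percent. Then
\begin{equation}
U'(\sigma)=aTu,\qquad R=q^3\Big[1+\frac{3au^2}{U''-au^2}\Big].
\label{example}
\end{equation}
The lattice value of $\chi_2^B$~\cite{Bollweg} fixes $q$ and
$a=T^2\chi_2^B/q$, which leaves $u$ as the only parameter. Choosing $u=0.67$
so that $R(T_c)=0.70$ gives Table~\ref{tab}. The fall of $R$ from nearly one at
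$135$ MeV follows the lattice trend~\cite{WB18,Hot20}. We have neglected the
drift of $u$ with $T$; a $3\%$ change in $u$ moves these entries by at most
$0.05$. The ideal-gas susceptibility required of the vacuum spectrum, about
$(\chi_2^B/q)e^{-u\sigma/T}$, is within $3\%$ of $\chi_2^B$ itself, so no
unusual spectrum is needed.

\begin{table}[t]
\begin{tabular}{c|cccc}
\hline
$T$ [MeV] & 135 & 145 & 150 & 156.5\\
\hline
$\chi_2^B$ (input) & 0.0422 & 0.0689 & 0.0878 & 0.115\\
$q$ & 0.893 & 0.798 & 0.725 & 0.608\\
$\sigma$ [MeV] & 20 & 44 & 66 & 110\\
$\chi_4^B/\chi_2^B$ & 0.94 & 0.86 & 0.80 & 0.70\\
\hline
\end{tabular}
\caption{Values given by Eq.~(\ref{example}) with $u=0.67$.}
\label{tab}
\end{table}

At $T_c$ the nucleons have $m_N=829$ MeV and $u_N=0.77$, and they carry $23\%$
of $a$. If all other baryons share one coupling $x_i=\alpha$, then $u=0.67$
requires $0.64\le\alpha\le0.8$, whatever their masses above that of the
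$\Lambda$.

These baryons do not disturb cold symmetric matter. For $n_B\le0.46$ fm$^{-3}$
the gap equation gives $U'\le n_B$, hence $\sigma\le600$ MeV, while
$k_F\le375$ MeV. On this range of $\sigma$, in MeV,
$(1116-\alpha\sigma)^2-(939-\sigma)^2>500^2>k_F^2$. No added state is occupied,
so the $T=0$ solution is \emph{exactly} that of Ref.~\cite{Liu} up to almost
three times the saturation density. We have not examined neutron star matter or
refitted the mixed susceptibilities of Ref.~\cite{AS}.

\textbf{Implications for the phase diagram of QCD :}
Reference~\cite{AS} followed the crossover to finite $\mu_B$ along a line of
constant energy density. We follow it along the line of constant order
parameter, $\sigma=\sigma_0$. Lattice data at imaginary $\mu_B$ support this
choice, since the chiral susceptibility as a function of the condensate hardly
depends on $\mu_B$~\cite{WB20}. We do not need to know where this line runs. We
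ask only where it can become critical.

A baryon of energy $E$ carries scalar charge $\xi=x_im_i/E$ and unit vector
charge. If $\xi$ were equal to $u$ for all states, the $\omega$ would screen
the scalar attraction at every density, and Eq.~(\ref{stiff}) would forbid an
instability of baryonic matter. Apart from antibaryons, which are rare, only
the spread of $\xi$ escapes screening. At the point $(T,\mu_B)$ let $\delta>0$
satisfy
\begin{equation}
\big\langle(\xi/u-1)^2\big\rangle_\pm\le\delta^2 ,
\label{delta}
\end{equation}
where $u$ is evaluated at $(T_0,0)$. The averages run over all baryons ($+$) or
all antibaryons ($-$), with weight $h_\pm=f_\pm(1-f_\pm)$. We also define
\begin{equation}
\tau=T/T_0,\qquad \lambda=1.014\,\sqrt\tau\,e^{-5(1/\tau-1)} .
\end{equation}

Our main result, proved in Appendix III, is the following. \emph{Assume
\textup{(A)}, \textup{(B)} and $y_i=1$. Let a solution of the field equations
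with $\sigma=\sigma_0$, $0<\tau\le0.8$ and $\mu_B\ge0$ be critical, spinodal or
unstable. If Eq.~(\ref{delta}) holds with $\delta\le1/2$ and
$\delta\lambda\le0.1$, then}
\begin{equation}
\mu_B\ge5(T_0-T)+T\Big[\frac{0.36}{\delta^2}
+\ln\frac{0.89}{\delta^2\sqrt\tau}\Big].
\label{main}
\end{equation}
The potential and the vector coupling $G$ have dropped out, and the spectrum
enters only through $\delta$.

The spread $\delta$ can be bounded from the couplings alone. \emph{Suppose
that}
\begin{equation}
0.9\le x_i/u\le1.35 ,
\label{window}
\end{equation}
\emph{with the upper limit relaxed to $1.5$ for baryons with $m_i\le7T_0$. Then
the hypotheses on $\delta$ can be dropped, and}
\begin{equation}
\mu_B\ge T_0\,\big[\,5-\tau\,(1.49-1.8\,\tau)\big]\ge4.69\,T_0 .
\label{final}
\end{equation}
The window contains every theory with a universal scalar coupling. It also
contains the example above, which has $x_N/u=1.49$ and
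$0.95\le\alpha/u\le1.2$.

For $T_0=156.5$ MeV, Eq.~(\ref{final}) gives $\mu_B>775$ MeV at $T=0.8\,T_c$,
to be compared with $596$ MeV in Ref.~\cite{AS}. It gives $\mu_B>755$ MeV at
$T=108$ MeV, and $\mu_B>730$ MeV at all $T\le0.8\,T_c$. The locations proposed
in Refs.~\cite{FRG,Shah} lie well inside the excluded region. The nuclear
liquid-gas point, near $\mu_B=910$ MeV, lies outside it. The result holds for
each $T_0$ that satisfies (B), so it covers a band of values of the order
parameter.

This is a theorem about the theories (\ref{Phi}). Like the estimate of
Ref.~\cite{AS}, and unlike the lattice bound~\cite{WB450}, it applies to QCD
only if a hadronic mean-field description holds up to the crossover. It
concerns local stability, and does not exclude a first order jump between other
values of $\sigma$. The numbers of Refs.~\cite{AS,WB450} refer to strangeness
neutral matter. Neutrality is expected to move density effects to larger
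$\mu_B$~\cite{FRGS}, but our proof is for $\mu_S=0$.

\textbf{Conclusions :}
The kurtosis at zero density measures the balance of scalar attraction and
vector repulsion, and the same balance decides whether dense matter can become
critical. We have turned this connection into inequalities that hold for any
scalar potential. They show that the repulsion sought in Ref.~\cite{AS} is
available at the mean-field level once scalar and vector couplings are no
longer scaled together. For baryon-current coupling and the window
(\ref{window}), they exclude a CEP on the line $\sigma=\sigma_0$ below
$\mu_B=730$ MeV at all $T\le0.8\,T_c$.

A CEP near $\mu_B=600$ MeV would therefore point to physics outside this class.
The candidates are quark contributions to the kurtosis, soft modes that violate
(A), widely different scalar charges such as those of parity partners, and
further vector fields or self-couplings. Extending the inequalities to these
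cases and to strangeness neutral matter is the natural next step.

\begin{appendix}
\section{Appendix I: Bounds on thermal averages}
We consider one species, drop its label, and put $z=m/T$, $\epsilon=E-m$ and
$\psi=1-m/E$. Averages have the weight $kE\,h\,dE$, with $h=f(1-f)$ at any
effective chemical potential $\nu$. Since $dh/dE=-h(1-2f)/T$, integration by
parts gives, for $n=1,2$,
\begin{multline}
z\langle\psi^n(1-2f)\rangle\\
=\Big\langle\psi^{n-1}(1-\psi)\Big[n(1-\psi)+\psi+\frac1{2-\psi}\Big]
\Big\rangle .
\label{parts}
\end{multline}
For $n=1$ the right side lies between $\frac32(1-\langle\psi\rangle)$ and
$\frac32-\frac54\langle\psi\rangle$. For $n=2$ it is at most
$\frac52\langle\psi(1-\psi)\rangle$. In particular
\begin{equation}
\langle\psi\rangle\ge1.5/(z+1.5).
\label{psilow}
\end{equation}
If $\nu\le m$, then $2f\epsilon/T\le\max_s2s/(e^s+1)<0.56$, which means
$2fz\psi\le0.56(1-\psi)$. Equation~(\ref{parts}) then yields
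\begin{equation}
\langle\psi\rangle\le\frac{2.06}{z+1.81},\qquad
\langle\psi^2\rangle\le\frac{3.06\,\langle\psi\rangle}{z+3.06}.
\label{psiup}
\end{equation}

\emph{The reference state.} Here $\nu=0$ and $z\ge5$, so
$f\le\eta e^{-\epsilon/T}$ with $\eta=e^{-5}$. The weight divided by
$\sqrt\epsilon\,e^{-\epsilon/T}$ increases with $\epsilon$. Therefore
$\langle f\rangle\le2^{-3/2}\eta<0.0024$. Equation~(\ref{parts}) also gives
$\langle\psi\rangle\le1.5/[z(1-2\eta)+1.25]<0.243$. It follows that
\begin{equation}
b_i\ge0.98\,a_i,\qquad 0.75\,x_i\le u_i\le x_i .
\label{bu}
\end{equation}
Differentiating the pressure twice and integrating by parts,
\begin{equation}
\frac{\Pi}{x^2}=2\int\Big[\frac{m^2h}{E^2T}-\frac{k^2f}{E^3}\Big]
=a-6\int\frac fE .
\end{equation}
Let $v=\langle m/E\rangle$. Using $f\le(1+\eta)h$ we get
$\Pi\ge ax^2[1-3(1+\eta)v/z]$. Equation~(\ref{psilow}) says $v\le z/(z+1.5)$,
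so $\Pi/(ax^2v^2)\ge(z+1.5)(z-1.5-3\eta)/z^2>0.9$. As $u_i\le x_iv$,
\begin{equation}
\Pi_i\ge0.9\,a_iu_i^2 .
\label{Pi}
\end{equation}

\emph{Lower temperatures.} Keep $\sigma=\sigma_0$ and let $T=\tau T_0$. Because
$kE/\sqrt\epsilon$ is increasing, the integral
$\int kE\,e^{-\epsilon/T}d\epsilon$ is at most $\tau^{3/2}$ times its value at
$T_0$. At $T_0$ we have $h\ge(1-2\eta)e^{-E/T_0}$, and $(1-2\eta)^{-1}<1.014$.
With $m_i\ge5T_0$ this gives
\begin{equation}
\frac2T\int_ie^{-E/T}\le\lambda\,a_i(T_0).
\label{lam}
\end{equation}

\section{Appendix II: Susceptibilities and the stiffness inequality}
The pressure of species $i$ with its antiparticle is
$p_i^0+a_i\nu_i^2/2+b_i\nu_i^4/(24T^2)+\dots$. Minimizing the quadratic part of
$\Phi$ gives $\nu_i=q_i\mu_B$ and $w=G\sum a_iy_iq_i>0$. The quadratic term is
then $\frac12\mu_B^2(\sum a_iq_i^2+w^2/G)=\frac12\mu_B^2\sum a_iq_i$, which is
Eq.~(\ref{chi2}). By stationarity, the $O(\mu_B^3)$ correction to $\omega$
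first contributes at sixth order. A shift $\Delta$ of $\sigma$ adds
$\mu_B^2X\Delta/(2T)-D\Delta^2/2$, where $X=\sum a_iu_iq_i^2$. The maximum of
this expression is $\mu_B^4X^2/(8T^2D)$, which proves Eq.~(\ref{chi4}).

Now let $T=T_0$. Equations (\ref{B}) and (\ref{bu}) give
\begin{equation}
\frac{3X^2}D\le Y\equiv\sum_ia_i\big(0.75\,q_i-0.98\,q_i^4\big),
\label{XY}
\end{equation}
and so $Y>0$. We substitute $y_i=(1-q_i)/w$, where $q_i\le1$. The hypothesis
$u_i\ge uy_i$, Eq.~(\ref{Pi}) and the equation for $w$ become
\begin{align}
X&\ge\frac uwZ,\qquad Z\equiv\sum a_i(1-q_i)q_i^2,\label{e1}\\
\sum\Pi_i&\ge0.9\,\frac{u^2}{w^2}\sum a_i(1-q_i)^2,\label{e2}\\
\frac1G&=\frac1{w^2}\sum a_i(1-q_i)q_i .
\end{align}
For any $t$ we have $Z^2/Y\ge2tZ-t^2Y$, and hence
$D\ge(u/w)^2(6tZ-3t^2Y)$. Choosing $t=0.45$ and using $V''=D+\sum\Pi_i$,
\begin{equation}
V''-\frac{1.39\,u^2}{G}\ge\frac{u^2}{w^2}\sum_ia_iP(q_i),
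\end{equation}
where
\begin{equation*}
P=0.59535q^4-2.7q^3+4.99q^2-3.645625q+0.9 .
\end{equation*}
Divide $P$ by $(q-0.62)^2$. To the digits shown, the quotient is
$0.595q^2-1.962q+2.329$ and the remainder is $0.0049-0.0041q$. The quotient has
no real zero and the remainder is positive for $q\le1$. This proves
Eq.~(\ref{stiff}).

For $y_i=1$ let $u$ be the average (\ref{udef}). Then Eq.~(\ref{e1}) is an
equality, and Eq.~(\ref{e2}) follows from Eq.~(\ref{Pi}) and
$\sum a_iu_i^2\ge au^2$. So Eq.~(\ref{stiff}) holds for this $u$ as well.
Moreover Eq.~(\ref{XY}) now gives
\begin{equation}
Q\equiv\frac{GV''(T_0,\sigma_0)}{u^2}
\ge0.9\,g+\frac{3g}{0.75(1+g)^3-0.98},
\end{equation}
with a positive denominator. We claim that $Q\ge1+0.49g$. This is immediate for
$g\ge2.44$. For smaller $g$, clearing the denominator reduces it to
\begin{equation*}
0.3075g^4+0.1725g^3-1.3275g^2+0.6557g+0.23\ge0 .
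\end{equation*}
Division by $(g-1.1)^2$ leaves the quotient $0.3075g^2+0.849g+0.168$ and the
remainder $0.0264-0.0015g$, both positive here. Altogether
\begin{equation}
Q\ge0.9\,g,\qquad Q-1\ge\max(0.39,\;0.49\,g).
\label{Q}
\end{equation}

\section{Appendix III: The bound on the critical end-point}
Here $y_i=1$, and $g$, $u$, $Q$ refer to the reference state. The vector
equation is $\omega=Gn_B$. Since $n_B$ has the sign of $\nu=\mu_B-\omega$, we
have $\nu\ge0$.

The function $\Phi$ is strictly convex in $\omega$. After eliminating $\omega$,
its second derivative in $\sigma$ is the minimum over $s$ of
$\Phi_{\sigma\sigma}+2s\Phi_{\sigma\omega}+s^2\Phi_{\omega\omega}$. Explicitly,
this combination equals
\begin{multline}
-V''+\frac{s^2}G+\frac1T\sum_i\int_i\big[h_+(\xi-s)^2+h_-(\xi+s)^2\big]\\
-\sum_ix_i^2\int_i\frac{k^2}{E^3}(f_++f_-).
\end{multline}
If it is negative for some $s$, the solution is locally stable and analytic in
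$T$ and $\mu_B$. At a critical, spinodal or unstable point it is therefore
non-negative for every $s$. We drop the last term, use (A), and put $s=ur$ with
$0\le r\le1$. The triangle inequality and Eq.~(\ref{delta}) give
\begin{equation}
Q\le r^2+B_+(1+\delta-r)^2+B_-(1+\delta+r)^2,
\label{crit}
\end{equation}
where $B_\pm=(G/T)\sum_i\int_ih_\pm$. From $h_\pm\le e^{-(E\mp\nu)/T}$ and
Eq.~(\ref{lam}),
\begin{equation}
B_\pm\le\tfrac12\lambda g\,e^{\pm\nu/T},\qquad \lambda\le0.26 .
\label{Bpm}
\end{equation}

Let $\beta=B_+/g$. Taking $r=0$ in Eq.~(\ref{crit}), with $Q\ge0.9g$,
$\delta\le1/2$ and $B_-\le0.13g$, we find $\beta\ge0.27$. Next take $r=1$.
Equation~(\ref{Bpm}) implies $B_-\le\lambda^2g/(4\beta)$, so by Eq.~(\ref{Q})
\begin{equation}
F(\beta)\equiv\delta^2\beta+\frac{(2+\delta)^2\lambda^2}{4\beta}\ge0.49 .
\end{equation}
Our hypotheses give $(2+\delta)\lambda\le0.62$ and
$(2+\delta)\delta\lambda\le0.25$. Hence $F(0.27)<0.43$ and
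$F(0.455/\delta^2)<0.49$. As $F$ is convex, $\beta>0.455/\delta^2$, and
Eq.~(\ref{Bpm}) yields
\begin{equation}
e^{\nu/T}\ge\frac{2\beta}\lambda>\frac{0.91}{\delta^2\lambda}\ge18.2 .
\label{nu}
\end{equation}
The antibaryon term is now small,
$(2+\delta)^2B_-<0.0344\,g<0.0703\,(Q-1)$. Using Eq.~(\ref{crit}) with $r=1$
once more, $\delta^2B_+>0.9297\times0.39>0.3625$.

It remains to bound $\omega$. With $c=\cosh(\nu/T)$ and $C=\cosh(E/T)$,
\begin{equation*}
f_+-f_-=\frac{\sinh(\nu/T)}{c+C},\qquad h_++h_-=\frac{1+cC}{(c+C)^2}.
\end{equation*}
Thus $f_+-f_-\ge(h_++h_-)\tanh(\nu/T)$. Equation~(\ref{nu}) gives
$\tanh(\nu/T)>0.9939$, so
\begin{equation}
\omega/T\ge B_+\tanh(\nu/T)>0.36/\delta^2 .
\label{om}
\end{equation}
Adding Eq.~(\ref{om}) to the logarithm of Eq.~(\ref{nu}) proves
Eq.~(\ref{main}).

\emph{The window of couplings.} The bound (\ref{final}) is below $5T_0$, so we
may assume $\mu_B<5T_0$. Then $\pm\nu<m_i$, and Eq.~(\ref{psiup}) applies to
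all baryons and antibaryons, with $z\ge6.25$. In particular
$\langle\psi\rangle\le0.256$ and
$\langle\psi^2\rangle\le0.329\langle\psi\rangle$. For a species with
$\rho=x_i/u$, the average in Eq.~(\ref{delta}) is
\begin{equation}
(\rho-1)^2-2\rho(\rho-1)\langle\psi\rangle+\rho^2\langle\psi^2\rangle .
\end{equation}
This is convex in $\rho$, so only the end-points need checking. It is below
$1/8$ at $\rho=0.9$ and at $\rho=1.35$. At $\rho=1.5$, Eqs.~(\ref{psilow}) and
(\ref{psiup}) bound it by
\begin{equation*}
\frac14-\frac{2.25\,(z-1.53)}{(z+1.5)(z+3.06)}
\le\Big(4+\frac{36}{z+0.1}\Big)^{-1}.
\end{equation*}
For $m_i\le7T_0$ the last expression is at most $1/(4+5\tau)$, and so is $1/8$.
We may therefore take $\delta^{-2}=4+5\tau$. Then $\delta\le1/2$, and
$\delta\lambda$ increases with $\tau$ to $0.092$ at $\tau=0.8$. Finally
$(4+5\tau)/\sqrt\tau\ge2\sqrt{20}$, so the logarithm in Eq.~(\ref{main})
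exceeds $2.07$. This gives Eq.~(\ref{final}).
\end{appendix}

\end{document}
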